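\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sweeping and spectral synthesis]{Sweeping and spectral synthesis under Frostman's maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sweeping for symmetric function kernels which satisfy Frostman's maximum principle but not necessarily the domination principle. For every such convolution kernel on $\RR^n$ (locally integrable and vanishing at infinity) we prove spectral synthesis: a distribution of finite energy and compact support is a strong limit of signed measures carried by its support. Hence every measure of finite energy has a unique sweeping onto every bounded quasiclosed set. The underlying result extends the synthesis theorem of Beurling and Deny from weights $1/\psi$ to quotients $\psi_1/\psi_2$ of negative definite functions, a problem treated by Hirsch (1980) for $\psi_2=|\xi|^2$. On a general locally compact space the strict maximum principle still implies synthesis, but the maximum principle itself does not.
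\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The classical potential theory of a symmetric kernel rests on two maximum principles. The first, that of Frostman \cite{Fr}, yields equilibrium measures. The second, the domination principle, yields balayage (sweeping), which Cartan \cite{Ca} (1945) treated as an orthogonal projection for the energy norm. Deny \cite{D1} (1950) completed the space of measures of finite energy by means of distributions, and Fuglede \cite{Fu1} (1960) carried the Hilbert space method over to consistent kernels on a locally compact space. In \cite{Fu2} Fuglede swept measures onto quasiclosed sets, assuming the domination principle. That hypothesis is retained in later work such as \cite{Z}. Without it the Gauss variational method gives only a \textit{pseudobalayage}: a positive measure whose potential on the set majorizes the given potential, but need not equal it \cite[Theorem 4.10]{Fu2}. Yet the first principle holds for many kernels for which the second fails, the simplest being $(1-|x-y|)^+$ on the line.

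Our subject is sweeping under the first principle alone. Let $\cW$ be the completion, in the energy norm, of the space of signed measures of finite energy. A set $A$ determines two closed subspaces of $\cW$. One is the closure $\cW(A)$ of the measures carried by $A$. The other is
\begin{equation}\label{1.1}
\cW[A]=\bigcap\,\bigl\{\cW(V):\ V\text{ open},\ V\supset A\bigr\}.
\end{equation}
For the convolution kernels below and compact $A$, the latter consists of all distributions of finite energy supported by $A$. The projection of a measure $\omega$ on either subspace has the same potential as $\omega$ nearly everywhere on $A$. This property singles out one element of $\cW[A]$, for every $\omega$, precisely when
\begin{equation}\label{1.2}
\cW[A]=\cW(A).
\end{equation}
Equation (\ref{1.2}) is known as \textit{spectral synthesis} for $A$.

After the work of Beurling \cite{Be} and Deny \cite{D1}, synthesis was proved by Beurling and Deny \cite{BD} (1959) for Dirichlet spaces; see also \cite{D2}. In the translation invariant case these have energy $\int|\widehat T|^2\psi^{-1}\,d\xi$ with $\psi$ negative definite, and both principles hold. The proof depends on truncating potentials, an operation which is not available under the first principle alone. The energy is then of the more general form
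\begin{equation}\label{1.3}
\int|\widehat T|^2\,\frac{\psi_1}{\psi_2}\,d\xi,\qquad\psi_1,\psi_2\text{ negative definite}.
\end{equation}
The synthesis problem for the norms (\ref{1.3}) was taken up by Hirsch \cite{Hi2} (1980). He answered it affirmatively, under supplementary hypotheses, when $\psi_2=|\xi|^2$. We know of no earlier result for general $\psi_1$ and $\psi_2$. The synthesis theorems for Sobolev spaces of higher order (see \cite{AH}) are of a different kind, since they involve derivatives of measures.

In Section \ref{sec3} we derive (\ref{1.3}) from the maximum principle. This connection is classical (cf.\ \cite{Hi1}), and we give a proof only in order to have it for lower semicontinuous kernels.

Section \ref{sec4} treats arbitrary pairs $\psi_1,\psi_2$. We prove that \textit{synthesis holds for all closed sets whenever $1/(\psi_1\psi_2)$ is a tempered measure} (Theorem \ref{thm4.2}). For $\psi_1=1$ this is the theorem of Beurling and Deny on $\RR^n$. For $n\ge5$ the hypothesis is automatic unless $\psi_1$ or $\psi_2$ vanishes on a line. For compact sets, in every dimension, a mild boundedness condition suffices (Theorem \ref{thm4.6}).

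The tool is pseudobalayage, but performed for the wrong energy, namely that with weight $1/\psi_2$. We show that this nonlinear operation preserves supports and diminishes \textit{all} the norms (\ref{1.3}) at once (Theorem \ref{thm4.1}). Two devices are borrowed from the theory of variational inequalities: testing with translates of the solution (cf.\ \cite{BS}), and the estimate of Lewy and Stampacchia \cite{LS}.

In Section \ref{sec5} we deduce the main result: \textit{for every locally integrable symmetric convolution kernel on $\RR^n$ which vanishes at infinity and satisfies Frostman's maximum principle, {\rm(\ref{1.2})} holds for every bounded quasiclosed set} (Theorem \ref{thm5.1}). Sweeping onto such sets therefore exists and is unique (Corollary \ref{cor5.2}). Finally we drop translation invariance. For a perfect kernel satisfying the maximum principle, an obstruction to (\ref{1.2}) for a compact set can only occur where the equilibrium potential of the set equals $1$ (Theorem \ref{thm5.3}). There it does occur, already for a continuous kernel on a countable compact space (Theorem \ref{thm5.4}).

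\section{Energy spaces and negative definite functions}\label{sec2}

\subsection{Definitions and preliminaries.}
Our terminology is that of \cite{Fu2}. Let $X$ be a locally compact space with a countable base. A \textit{kernel} is a symmetric lower semicontinuous (l.s.c.) function $G:X\times X\to[0,+\infty]$ which is strictly positive on the diagonal. We write $G\mu=\int G(\cdot,y)\,d\mu(y)$ and $\|\mu\|^2=\int G\mu\,d\mu$. The positive measures of finite energy form the cone $\cE^+$, and $\cE^+(A)$ consists of those carried by $A$.

Throughout, $G$ satisfies the \textit{maximum principle}: if $\mu\ge0$ has compact support and $G\mu\le1$ $\mu$-a.e., then $G\mu\le1$ everywhere. By a theorem of Ninomiya \cite{N} such a kernel is positive definite. Thus the mutual energy $\langle\mu,\nu\rangle=\int G\mu\,d\nu$ is a semidefinite inner product on $\cE=\cE^+-\cE^+$. We let $\cW$ be the associated real Hilbert space and $\cW(A)$ the closed linear span of $\cE^+(A)$, and we define $\cW[A]$ by (\ref{1.1}).

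The capacity of a compact set is $c(K)=\sup\{\nu(K):\nu\in\cE^+,\ \|\nu\|\le1\}$, with inner and outer extensions $c_*$ and $c^*$. Hence $\nu(O)\le c^*(O)\|\nu\|$ for $O$ open and $\nu\in\cE^+$. `Nearly everywhere' (n.e.) means off a set of zero inner capacity. A set $A$ is \textit{quasiclosed} if it has closed subsets $F$ with $c^*(A\setminus F)$ arbitrarily small. Such a set is measurable for every $\nu\in\cE^+$.

\begin{lemma}\label{lemma2.1}
Every $T\in\cW$ has a potential $GT$, that is, a Borel function such that $\langle T,\nu\rangle=\int GT\,d\nu$ for all $\nu\in\cE^+$. If $A$ is Borel or quasiclosed, then $T\perp\cW(A)$ if and only if $GT=0$ n.e.\ on $A$.
\end{lemma}

\begin{proof}
Let $S\in\cE$ and $\nu\in\cE^+$. Since $G\ge0$, a restriction of $\nu$ has norm at most $\|\nu\|$. Splitting $\nu$ according to the sign of $GS$ we get $\int|GS|\,d\nu\le2\|S\|\|\nu\|$. Choose $S_j\in\cE$ with $\|S_j-T\|\le2^{-j}$. Then $GS_j$ converges $\nu$-a.e.\ and in $L^1(\nu)$ for every $\nu\in\cE^+$. Let $GT$ be the limit where it exists and is finite, and $0$ elsewhere. For the last assertion, restrict the measures of $\cE^+(A)$ to $\{GT>0\}$ and to $\{GT<0\}$.
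\end{proof}

\subsection{Negative definite functions.}\label{nd}
Distributions on $\RR^n$ are taken to be real. The measure $d\xi$ on the Fourier side is Lebesgue measure divided by $(2\pi)^n$. Translation by $h$ is denoted by $\tau_h$.

A \textit{negative definite function} is here a real, even, continuous function $\psi$ on $\RR^n$ such that $\psi(0)\ge0$ and $\sum a_j\overline{a_l}\,\psi(\xi_j-\xi_l)\le0$ whenever $\sum a_j=0$. We use the following standard facts \cite{BF}. We have $\psi\ge0$, $\sqrt\psi$ is subadditive, and $\psi(\xi)\le C(1+|\xi|^2)$. Hence
\begin{equation}\label{2.1}
1+\psi(\eta)\le C(1+|\xi-\eta|^2)(1+\psi(\xi)).
\end{equation}
If $\psi\not\equiv0$, its zero set is void or a proper closed subgroup, so that $\psi>0$ a.e. For $t>0$, $e^{-t\psi}$ is the Fourier transform of a symmetric positive measure of mass at most $1$.

We write the L\'evy--Khinchin formula on the compact space $Z=[0,\infty]\times S^{n-1}$. The negative definite functions are exactly the functions
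\begin{equation}\label{2.2}
\psi(\xi)=\int_Z\frac{1-\cos(r\theta\cdot\xi)}{\min(1,r^2)}\,dm(r,\theta)
\end{equation}
with $m$ a finite positive measure. The integrand is read as $\frac12(\theta\cdot\xi)^2$ for $r=0$ and as $1$ for $r=\infty$. If $f\in C^2(\RR^n)$ vanishes at infinity, then
\[
\delta f(r,\theta)=\frac{2f(0)-f(r\theta)-f(-r\theta)}{2\min(1,r^2)}
\]
extends continuously to $Z$, and $|\delta f|\le C\|f\|_{C^2}$. If moreover $f(x)=\int e^{ix\cdot\xi}\,d\lambda(\xi)$ with $\int(1+|\xi|^2)\,d|\lambda|<+\infty$, Fubini's theorem gives
\begin{equation}\label{2.3}
\int_Z\delta f\,dm=\int\psi\,d\lambda.
\end{equation}

\begin{lemma}\label{lemma2.2}
A limit in $\cS'$ of a sequence of negative definite functions is a negative definite function.
\end{lemma}

\begin{proof}
Let $m_j$ represent $\psi_j$ as in (\ref{2.2}). By (\ref{2.3}), $\int\psi_j\widehat\phi\,d\xi=\int\delta\phi\,dm_j$ for $\phi\in\cS$. For a Gaussian $\phi$ the function $\delta\phi$ is strictly positive on $Z$, so the masses of the $m_j$ are bounded. Any vague cluster point of $(m_j)$ represents the limit.
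\end{proof}

\subsection{Weighted spaces.}\label{weighted}
A measurable function $f\ge0$ is called \textit{tempered} if $\int(1+|\xi|)^{-N}f\,d\xi<+\infty$ for some $N$. It is \textit{translation bounded} if its integrals over balls of radius $1$ are bounded. For an even weight $q$, positive and finite a.e., put
\[
\langle S,T\rangle_q=\int\widehat S\,\overline{\widehat T}\,q\,d\xi,\qquad\|T\|_q^2=\langle T,T\rangle_q.
\]
If $1/q$ is tempered, the inverse Fourier transforms of the elements of $L^2(q\,d\xi)$ are tempered distributions. The real ones form a Hilbert space $\cW_q$, continuously embedded in $\cS'$.

Let $\psi$ be negative definite with $1/\psi$ tempered. Then $\cW_\psi$ is a Dirichlet space \cite{BD,D2}. All we need from this is that its elements are locally integrable functions, that it contains $C_c^\infty$, and that
\begin{equation}\label{2.4}
v\in\cW_\psi\quad\text{implies}\quad v^+\in\cW_\psi\ \text{ and }\ \langle v,v^+\rangle_\psi\ge\|v^+\|_\psi^2.
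\end{equation}

\section{Convolution kernels satisfying the maximum principle}\label{sec3}

\begin{definition}\label{def3.1}
A \textit{Frostman kernel} is a kernel $G(x,y)=k(x-y)$ on $\RR^n$ which satisfies the maximum principle, where $k$ is locally integrable and $k(x)\to0$ as $|x|\to\infty$.
\end{definition}

\begin{theorem}\label{thm3.2}
For a Frostman kernel there are negative definite functions $\psi_1,\psi_2\not\equiv0$ such that $\widehat k=\psi_1/\psi_2$. This quotient is translation bounded.
\end{theorem}

\begin{proof}
Since $G$ is positive definite, the Bochner--Schwartz theorem gives an even, positive, tempered measure $\kappa$ with $k*\phi(x)=\int e^{ix\cdot\xi}\widehat\phi\,d\kappa$ for $\phi\in\cS$. The function $k*\phi$ is smooth and vanishes at infinity.

We first construct $\psi_2$. Let $A_j=\{1/j\le|x|\le j\}$, $j\ge2$, and let $0\le\phi\in C_c^\infty$ be supported by $A_j$. By the maximum principle, $k*\phi-k*\phi(0)$ is not strictly negative on all of $A_j$. These functions form a convex cone in $C(A_j)$. By the Hahn--Banach theorem there is therefore a probability measure $\sigma_j$ on $A_j$ with
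\[
k*\phi(0)\le\int k*\phi\,d\sigma_j\quad\text{for all such }\phi.
\]
As $k$ is even we may take $\sigma_j$ symmetric. Regard $\min(1,|x|^2)\sigma_j$ as a measure on $Z$ and normalize it to a probability measure $m_j$. The last inequality then reads $\int\delta(k*\phi)\,dm_j\le0$. Let $m$ be a vague cluster point of $(m_j)$, and let $\psi_2\not\equiv0$ be the function it represents. Using (\ref{2.3}), define an even tempered distribution by
\[
\Lambda(\phi)=\int\delta(k*\phi)\,dm=\int\widehat\phi\,\psi_2\,d\kappa.
\]
Then $\Lambda(\phi)\le0$ whenever $0\le\phi\in C_c^\infty(\RR^n\setminus\{0\})$.

We claim that more generally
\begin{equation}\label{3.1}
\Lambda(\phi)\le0\quad\text{if }\phi\in\cS,\ \phi\ge0,\ \phi(0)=0.
\end{equation}
We may assume that $\phi$ has compact support. Let $\chi\in C_c^\infty(\{|x|<1\})$ satisfy $0\le\chi\le1$ and equal $1$ near $0$, and put $\phi_r=\chi(\cdot/r)\phi$. Since $\phi$ and $\nabla\phi$ vanish at $0$, the $C^2$ norms of the $\phi_r$ stay bounded as $r\to0$. Hence
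\[
\Lambda(\phi)\le\Lambda(\phi_r)\le C\|k*\phi_r\|_{C^2}\le C'\sup_x\int_{|y-x|<r}k(y)\,dy\longrightarrow0.
\]

Now let $g_t=e^{-t|x|^2}$ and consider the real, even, continuous function
\[
\psi^t(\xi)=\Lambda(g_te^{ix\cdot\xi})=\int\widehat{g_t}(\eta-\xi)\,\psi_2(\eta)\,d\kappa(\eta)\ge0.
\]
If $\sum a_j=0$, then (\ref{3.1}) gives
\[
\sum a_j\overline{a_l}\,\psi^t(\xi_j-\xi_l)=\Lambda\Bigl(g_t\,\bigl|\textstyle\sum a_je^{ix\cdot\xi_j}\bigr|^2\Bigr)\le0.
\]
So $\psi^t$ is negative definite. As $t\to0$ we have $\psi^t\,d\xi\to\psi_2\kappa$ in $\cS'$. By Lemma \ref{lemma2.2}, $\psi_2\kappa=\psi_1\,d\xi$ with $\psi_1$ negative definite.

The zero set of $\psi_2$ is contained in a set $H=\{\xi:h\cdot\xi\in2\pi\mathbb Z\}$ with $h\ne0$. By dominated convergence,
\[
\int_H\widehat{g_1}\,d\kappa=\lim_{N\to\infty}\frac1N\sum_{j=1}^Nk*g_1(jh)=0.
\]
Hence $\kappa(H)=0$ and $\kappa=(\psi_1/\psi_2)\,d\xi$. Since $k$ is l.s.c.\ and $k(0)>0$, we have $\kappa\ne0$ and so $\psi_1\not\equiv0$. Finally, $k\ge0$ gives $\int\widehat{g_1}(\xi-\eta)\,d\kappa(\xi)\le\int kg_1\,dx$ for all $\eta$, whence the translation boundedness.
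\end{proof}

\begin{lemma}\label{lemma3.3}
Let $G$ be a Frostman kernel and $q=\widehat k$. For every positive measure $\mu$ of compact support, $\|\mu\|=\|\mu\|_q$ (finite or not).
\end{lemma}

\begin{proof}
Let $\mu_j=\mu*\rho_j$, where $(\rho_j)$ is a standard mollifier. Then $\|\mu_j\|=\|\mu_j\|_q\le\|\mu\|_q$. So $\|\mu\|\le\|\mu\|_q$ by the vague lower semicontinuity of the energy. On the other hand $\mu_j$ is an average of translates of $\mu$, whence $\|\mu_j\|\le\|\mu\|$ by the Cauchy--Schwarz inequality. Fatou's lemma now gives $\|\mu\|_q\le\|\mu\|$.
\end{proof}

A distribution $T$ of compact support is said, following Deny, to have \textit{finite energy} if $\|T\|_q<+\infty$.

\begin{remark}\label{remark3.4}
Such weights can be far from those of Dirichlet spaces. On the line let $k(x)=\sum_{j\ge1}j\,(2^{-j^2}-|x|)^+$. Potentials are continuous, and convex on the intervals complementary to the support of the measure. So this is a Frostman kernel. Here $\psi_2=\xi^2$ and $\psi_1=2\sum j(1-\cos2^{-j^2}\xi)$. At $\xi_j=2\pi\,2^{j^2}$ we have $\psi_1(\xi_j)\to0$, while $\psi_1(\xi_j/2)\ge4j$. A negative definite function satisfies $\psi(2\xi)\le4\psi(\xi)$. Hence not even $(1+\psi_2)/(1+\psi_1)$ is comparable with one.
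\end{remark}

\section{Synthesis for quotients of negative definite functions}\label{sec4}

In this section $\psi_1,\psi_2\not\equiv0$ are arbitrary negative definite functions and $q=\psi_1/\psi_2$. We do not assume that $q$ is the Fourier transform of a positive kernel.

\subsection{An auxiliary pseudobalayage.}
Suppose that $1/(\psi_1\psi_2)$ is tempered. Then so are $1/\psi_2$ and $1/q$. For $T\in\cW_q$ define $UT$ by $\widehat{UT}=\widehat T/\psi_2$. For $\phi\in\cS$,
\[
\int|\widehat T\widehat\phi|\,\psi_2^{-1}\,d\xi\le\|T\|_q\Bigl(\int|\widehat\phi|^2(\psi_1\psi_2)^{-1}\,d\xi\Bigr)^{1/2}.
\]
Thus $U:\cW_q\to\cS'$ is continuous, and it is clearly injective.

\begin{theorem}\label{thm4.1}
Suppose that $1/(\psi_1\psi_2)$ is tempered. For every $T\in\cW_q$ there is a positive measure $\mu\in\cW_q$ with the following properties:
\begin{itemize}
\item[\rm(a)] $\supp\mu\subset\supp T$,
\item[\rm(b)] $\|\mu\|_q^2\le\langle T,\mu\rangle_q$, and in particular $\|\mu\|_q\le\|T\|_q$,
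\item[\rm(c)] $U\mu\ge UT$ in the sense of distributions.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that in addition $\widehat T\in L^1\cap L^2(\psi_2^{-1}\,d\xi)$. Then $T$ is a bounded continuous function. Write $\cV=\cW_{\psi_2}$, let $D(\cdot,\cdot)$ be its inner product, and let $\cV^+$ be the closed convex cone of its positive elements. The space $\cW_{1/\psi_2}$ is dual to $\cV$ under the pairing $[S,v]=\int\widehat S\,\overline{\widehat v}\,d\xi$.

Let $z$ minimize $D(v,v)+2[T,v]$ over $v\in\cV^+$, and define $\mu\in\cW_{1/\psi_2}$ by $\widehat\mu=\widehat T+\psi_2\widehat z$. Then $[\mu,v]=[T,v]+D(z,v)$, and the conditions for a minimum are
\begin{equation}\label{4.1}
[\mu,v]\ge0\quad\text{for all }v\in\cV^+,\qquad[\mu,z]=0.
\end{equation}
In particular $\mu$ is a positive measure. (It is the projection of $T$ on the cone of positive measures in $\cW_{1/\psi_2}$.) Property (c) holds because $U\mu-UT=z\ge0$.

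To prove (b), let $p_t$ be the positive measure with Fourier transform $e^{-t\psi_1}$. Translations act isometrically and strongly continuously on $\cV$ and preserve $\cV^+$. Hence $p_t*z=\int\tau_hz\,dp_t(h)$ belongs to $\cV^+$. By (\ref{4.1}),
\[
\int(1-e^{-t\psi_1})\,\widehat\mu\,\overline{\widehat z}\,d\xi=[\mu,z]-[\mu,p_t*z]\le0.
\]
Insert $\widehat z=(\widehat\mu-\widehat T)/\psi_2$ and put $q_t=(1-e^{-t\psi_1})/(t\psi_2)$. All the norms involved are finite since $q_t\le1/(t\psi_2)$, and we obtain
\[
\|\mu\|_{q_t}^2\le\langle T,\mu\rangle_{q_t}\le\|T\|_q\|\mu\|_{q_t}.
\]
As $t\downarrow0$ the weights $q_t$ increase to $q$. Hence $\|\mu\|_q\le\|T\|_q$ by monotone convergence, and (b) follows by dominated convergence.

In place of (a) we prove the stronger estimate
\begin{equation}\label{4.2}
\int\phi\,d\mu\le\int\phi\,|T|\,dx,\qquad0\le\phi\in C_c^\infty.
\end{equation}
For $\eps>0$ let $v=(\phi-z/\eps)^+\in\cV$. Then $0\le v\le\phi$ and $0\le\phi-v\le z/\eps$. By (\ref{4.1}), $[\mu,\phi-v]=0$. Therefore
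\[
\int\phi\,d\mu=[\mu,v]=\int Tv\,dx+D(z,v).
\]
The first term on the right is at most $\int\phi|T|\,dx$. For the second, (\ref{2.4}) gives
\[
D(z,v)=\eps D(\phi,v)-\eps D(\phi-z/\eps,v)\le\eps\bigl(D(\phi,v)-D(v,v)\bigr)\le\tfrac\eps4D(\phi,\phi).
\]
Letting $\eps\to0$ we get (\ref{4.2}).

Now let $T\in\cW_q$ be arbitrary, and let $\rho_j$ be a standard mollifier supported by $\{|x|\le1/j\}$. Since $1/q$ is tempered, $\widehat T\widehat{\rho_j}\in L^1$. As $\psi_1>0$ a.e., we can choose $\delta_j\downarrow0$ so that the integral of $|\widehat T\widehat{\rho_j}|$ over $\{\psi_1<\delta_j\}$ is at most $1/j$. Define $T_j$ by
\[
\widehat{T_j}=\widehat T\,\widehat{\rho_j}\,1_{\{\psi_1\ge\delta_j\}}.
\]
Then $|\widehat{T_j}|^2/\psi_2\le|\widehat T|^2q/\delta_j$, so the first part of the proof yields a measure $\mu_j$ for $T_j$. Moreover $T_j\to T$ in $\cW_q$, and $|T_j|\le1/j$ at all points at distance greater than $1/j$ from $\supp T$.

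By (b) the $\mu_j$ are bounded in $\cW_q$. A subsequence converges weakly, hence in $\cS'$, to a positive measure $\mu$. For this limit, (a) follows from (\ref{4.2}), (b) from the weak lower semicontinuity of the norm, and (c) from the continuity of $U$.
\end{proof}

\subsection{Arbitrary supports.}

\begin{theorem}\label{thm4.2}
Suppose that $1/(\psi_1\psi_2)$ is tempered. Every $T\in\cW_q$ is a strong limit of differences of positive measures which belong to $\cW_q$ and are supported by $\supp T$.
\end{theorem}

\begin{proof}
Let $F=\supp T$. The elements of $\cW_q$ supported by $F$ form a closed subspace. It suffices to show that an element $S$ of this subspace vanishes if it is orthogonal to all the positive measures in the subspace. Apply Theorem \ref{thm4.1} to $S$. By (a) we have $\langle S,\mu\rangle_q=0$. So $\mu=0$ by (b), and $US\le0$ by (c). The same applies to $-S$. Hence $US=0$, and so $S=0$.
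\end{proof}

The dual statement is as follows.

\begin{cor}\label{cor4.3}
Suppose that $1/(\psi_1\psi_2)$ is tempered, and let $F$ be closed. An element of $\cW_{1/q}$ lies in the closure of $C_c^\infty(\RR^n\setminus F)$ if and only if it is annihilated by every positive measure in $\cW_q$ supported by $F$.
\end{cor}

\begin{proof}
The function $q=\psi_1^2/(\psi_1\psi_2)$ is tempered, and $\cW_{1/q}$ is dual to $\cW_q$. The annihilator of $C_c^\infty(\RR^n\setminus F)$ consists of the elements supported by $F$. Now apply Theorem \ref{thm4.2}.
\end{proof}

\begin{remark}\label{remark4.4}
The hypothesis holds in every dimension if $\psi_1(0)\psi_2(0)>0$, since $\psi\ge\psi(0)$ by (\ref{2.2}). An example is $q=(1+|\xi_1|)/(1+|\xi|)$ with $n\ge2$. Here neither $1/q$ nor $|\xi|^2q$ is comparable at infinity with a negative definite function, because $\psi(\xi+\eta)\le2\psi(\xi)+2\psi(\eta)$.

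The hypothesis also holds if $n\ge5$ and neither function vanishes identically on a line through $0$. Indeed, for such a function $\psi$, (\ref{2.2}) gives $a,r>0$ with $\psi(\eta)\ge a|\eta|^2$ for $|\eta|\le r$. Let $\xi_0$ minimize $\psi$ on a given closed ball of radius $r/2$. On that ball $\sqrt a\,|\xi-\xi_0|\le\sqrt{\psi(\xi-\xi_0)}\le2\sqrt{\psi(\xi)}$. Thus $\psi^{-2}$ is translation bounded, and so is $1/(\psi_1\psi_2)$.
\end{remark}

\subsection{Compact supports.}
We now replace the preceding hypothesis by the following one:
\begin{equation}\label{4.3}
q\,1_{\{\psi_2<b\}}\text{ is translation bounded for some }b>0.
\end{equation}
It holds for the weight of any Frostman kernel, by Theorem \ref{thm3.2}. It also holds whenever $q$ is locally integrable and $\liminf_{|\xi|\to\infty}\psi_2(\xi)>0$. Put
\[
\widetilde q=\frac{1+\psi_1}{1+\psi_2}.
\]
Theorems \ref{thm4.1} and \ref{thm4.2} always apply to the pair $1+\psi_1$, $1+\psi_2$.

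\begin{lemma}\label{lemma4.5}
Assume {\rm(\ref{4.3})}. For every $R>0$ there is a constant $C$ such that
\[
C^{-1}\|T\|_{\widetilde q}\le\|T\|_q\le C\|T\|_{\widetilde q}
\]
for all distributions $T$ supported by $\{|x|\le R\}$, the norms being finite or not.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\{|x|<R+1\})$ equal to $1$ near $\{|x|\le R\}$.

On $\{\psi_2\ge b\}$ we have $q\le(1+1/b)\widetilde q$. If $\psi_2(\xi)<b$, then (\ref{2.1}) gives $1\le C(1+|\xi-\eta|^2)\widetilde q(\eta)$ for all $\eta$. Since $\widehat T=\widehat\chi*\widehat T$, the Cauchy--Schwarz inequality yields for such $\xi$
\[
|\widehat T(\xi)|^2\le C\int|\widehat T(\eta)|^2\,\widetilde q(\eta)\,(1+|\xi-\eta|^2)\,|\widehat\chi(\xi-\eta)|\,d\eta.
\]
Multiply by $q(\xi)$, integrate over $\{\psi_2<b\}$, and use (\ref{4.3}). This proves the upper bound.

For the lower bound put $q_0=1/(1+\psi_2)$. Then $\widetilde q\le q_0+q$, so it suffices to estimate $\|T\|_{q_0}$. By (\ref{2.2}) there are $a>0$ and a probability measure $\pi$, with compact support in $\RR^n\setminus\{0\}$, such that
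\[
\psi_1(\xi)\ge a\int(1-\cos h\cdot\xi)\,d\pi(h).
\]
(For the parts $r=0$ and $r=\infty$ of (\ref{2.2}), use $1-\cos s\le\min(s^2/2,2)$.) Choose an integer $N$ with $N|h|>2R+2$ on $\supp\pi$. For such $h$ we have $T=\chi\,(T-\tau_{Nh}T)$. Multiplication by $\chi$ is bounded for $\|\cdot\|_{q_0}$, by (\ref{2.1}) and Young's inequality. Hence
\[
\|T\|_{q_0}^2\le C\|T-\tau_{Nh}T\|_{q_0}^2\le2CN^2\int(1-\cos h\cdot\xi)\,|\widehat T|^2q_0\,d\xi.
\]
Integrate with respect to $\pi$ and note that $\psi_1q_0\le q$.
\end{proof}

\begin{theorem}\label{thm4.6}
Assume {\rm(\ref{4.3})}. Every distribution $T$ of compact support with $\|T\|_q<+\infty$ is a limit, in the norm $\|\cdot\|_q$, of differences of positive measures of finite norm supported by $\supp T$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm4.2} to $\widetilde q$, and use Lemma \ref{lemma4.5} in both directions.
\end{proof}

\section{Sweeping on a quasiclosed set}\label{sec5}

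\subsection{Frostman kernels.}
Let $G$ be a Frostman kernel, write $q=\widehat k=\psi_1/\psi_2$, and let $B$ be an open ball. By Lemmas \ref{lemma3.3} and \ref{lemma4.5}, $\cW(B)$ may be identified with a closed subspace of $\cW_{\widetilde q}$. Its elements are distributions supported by $\overline B$, and the energy norm on it is equivalent to $\|\cdot\|_{\widetilde q}$.

For compact $K$, the space $\cW[K]$ then consists of \textit{all} distributions of finite energy supported by $K$. Indeed, its elements are supported by the closure of each neighborhood of $K$. Conversely, such a distribution is the strong limit of its regularizations, which are signed measures of finite energy carried by small neighborhoods of $K$.

\begin{theorem}\label{thm5.1}
Let $G$ be a Frostman kernel on $\RR^n$. Then $\cW[A]=\cW(A)$ for every bounded quasiclosed set $A$. In particular, every distribution of finite energy and compact support is a strong limit of signed measures of finite energy carried by its support.
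\end{theorem}

\begin{proof}
Take $B\supset\overline A$. Let $T\in\cW[A]$ be orthogonal to $\cW(A)$ with respect to $\langle\cdot,\cdot\rangle_{\widetilde q}$. We must show that $T=0$.

Choose closed sets $F_i\subset A$ and open sets $O_i\supset A\setminus F_i$ with $c^*(O_i)<1/i$. The sets
\[
V_j=B\cap\bigcap_{i\le j}\bigl(O_i\cup\{x:\dist(x,F_i)<1/j\}\bigr)
\]
are open and contain $A$. Hence there are $T_j\in\cE$, with compact support in $V_j$, such that $T_j\to T$ strongly.

Apply Theorem \ref{thm4.1}, for the pair $1+\psi_1$, $1+\psi_2$, to $T_j$. We obtain positive measures $\mu_j$, supported in $V_j$ and bounded in $\cW_{\widetilde q}$. Hence $M=\sup_j\|\mu_j\|$ is finite. Passing to a subsequence, $\mu_j\to\mu$ weakly in $\cW_{\widetilde q}$. The limit is a positive measure supported by $\overline B$, it has finite energy, and
\begin{equation}\label{5.1}
\|\mu\|_{\widetilde q}^2\le\langle T,\mu\rangle_{\widetilde q},\qquad U\mu\ge UT,
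\end{equation}
where $U$ now refers to $1+\psi_2$.

Let $\phi\in C_c^\infty(\RR^n\setminus F_i)$ with $0\le\phi\le1$. For large $j$ we have $V_j\cap\supp\phi\subset O_i$, and so $\int\phi\,d\mu_j\le\mu_j(O_i)\le M/i$. It follows that $\mu(\RR^n\setminus F_i)\le M/i$ for every $i$. Thus $\mu\in\cE^+(A)$, and $\langle T,\mu\rangle_{\widetilde q}=0$. Now (\ref{5.1}) gives $\mu=0$ and $UT\le0$. The same holds for $-T$, and so $T=0$.
\end{proof}

\begin{cor}\label{cor5.2}
Let $G$ be a Frostman kernel, $A$ a bounded quasiclosed set, and $\omega\in\cW$. There is exactly one $\omega^A\in\cW[A]$ such that
\[
G\omega^A=G\omega\quad\text{n.e.\ on }A.
\]
It has the following further properties:
\begin{itemize}
\item[\rm(a)] $\omega^A$ is a strong limit of signed measures carried by $A$, and $\|\omega^A\|\le\|\omega\|$,
\item[\rm(b)] $(\omega^{A'})^A=\omega^A$ for every bounded quasiclosed set $A'\supset A$,
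\item[\rm(c)] if compact sets $K_j$ decrease to $K$, then $\omega^{K_j}\to\omega^K$ strongly.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{lemma2.1} the condition on the potentials means that $\omega-\omega^A\perp\cW(A)$. By Theorem \ref{thm5.1}, $\omega^A$ is therefore the orthogonal projection of $\omega$ on $\cW(A)=\cW[A]$. This gives existence, uniqueness, (a) and (b). For (c), observe that $\cW(K)\subset\bigcap_j\cW(K_j)\subset\cW[K]=\cW(K)$.
\end{proof}

If $\omega\in\cE^+$ and $G$ is also perfect and satisfies the domination principle, uniqueness shows that $\omega^A$ is the swept measure of \cite[Theorem 4.12]{Fu2}.

\subsection{Perfect kernels on a locally compact space.}
We return to a general space $X$. Let $G$ satisfy the maximum principle and be \textit{perfect}, that is, consistent and strictly positive definite. Each compact set $K$ then has an equilibrium measure $\gamma_K$. It is the only element of $\cE^+(K)$ with potential $1$ n.e.\ on $K$, and $\|\gamma_K\|^2=\gamma_K(X)=c(K)^2$; see \cite[Theorem 4.13 and Remark 4.14]{Fu2}.

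For compact $K'\supset K$ it follows that $\|\gamma_{K'}-\gamma_K\|^2=c(K')^2-c(K)^2$. Since the capacity is continuous along decreasing nets of compact sets \cite[Section 3.5]{Fu2}, the equilibrium measures converge strongly along such nets.

\begin{theorem}\label{thm5.3}
Let $G$ be a perfect kernel satisfying the maximum principle, and let $K$ be compact. If $T\in\cW[K]$ is orthogonal to $\cW(K)$, then $GT=0$ n.e.\ on $K\cup\{G\gamma_K<1\}$. In particular, $\cW[K]=\cW(K)$ if $G\gamma_K<1$ n.e.\ off $K$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma2.1}, $GT=0$ n.e.\ on $K$. If the first assertion fails we may assume, changing the sign of $T$ if necessary, that there is a compact set $L$ with $c(L)>0$, disjoint from $K$, on which $GT>0$ and $G\gamma_K<1$.

Let $V$ be a compact neighborhood of $K$. The potentials of $\gamma_{V\cup L}$ and $\gamma_V$ both equal $1$ n.e.\ on $V$. Hence $\gamma_{V\cup L}-\gamma_V$ is orthogonal to $\cW(V)$, which contains $T$. Letting $V$ decrease to $K$ we get
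\[
\int_LGT\,d\gamma_{K\cup L}=\langle T,\gamma_{K\cup L}\rangle=\langle T,\gamma_K\rangle=0.
\]
So $\gamma_{K\cup L}$ does not charge $L$, and it therefore equals $\gamma_K$. But then $G\gamma_K=1$ n.e.\ on $L$, a contradiction.

Under the last hypothesis of the theorem we conclude that $GT=0$ n.e.\ on $X$, that is, $T=0$.
\end{proof}

\subsection{A counterexample.}
Neither the translation invariance in Theorem \ref{thm5.1} nor the strictness in Theorem \ref{thm5.3} can be omitted.

\begin{theorem}\label{thm5.4}
There are a countable compact metrizable space $X$, a finite continuous perfect kernel on $X$ satisfying the maximum principle, and a compact set $K\subset X$ such that $\cW[K]\ne\cW(K)$.
\end{theorem}

\begin{proof}
Let $X$ be the one-point compactification, by a point $a$, of the discrete set of points $b_1,b_2,\dots$ and $x_1,x_2,\dots$. Let $e,f_1,g_1,f_2,g_2,\dots$ be orthonormal vectors in a real Hilbert space. Put $s_j=1+2+\dots+j$ and
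\[
\Phi(a)=e,\qquad\Phi(b_i)=e+i^{-1/2}f_i+i^{-2}g_i,\qquad\Phi(x_j)=e+\frac1{s_j}\sum_{i\le j}i^{1/2}f_i.
\]
Since $\|\Phi(x_j)-e\|^2=1/s_j$, the map $\Phi$ is norm continuous. So $G(x,y)=\langle\Phi(x),\Phi(y)\rangle\ge1$ is a finite continuous positive definite kernel. It is consistent, because $X$ is compact and all potentials are continuous.

For a signed measure $\mu$ write
\[
r_i=\sum_{j\ge i}\frac{\mu(\{x_j\})}{s_j},\qquad p_i=\frac{\mu(\{b_i\})}i+r_i.
\]
Then
\[
\int\Phi\,d\mu=\mu(X)e+\sum_ii^{1/2}p_if_i+\sum_ii^{-2}\mu(\{b_i\})g_i.
\]
If this vector is $0$, then successively all $\mu(\{b_i\})$, all $r_i$, all $\mu(\{x_j\})$, and $\mu(\{a\})$ vanish. Thus $G$ is perfect. The map $\mu\mapsto\int\Phi\,d\mu$ identifies $\cW$ with the closed span of $\Phi(X)$.

To verify the maximum principle let $\mu\ge0$, $\mu\ne0$, and put $v=G\mu-\mu(X)$. Then
\[
v(a)=0,\qquad v(b_i)=p_i+i^{-4}\mu(\{b_i\}),\qquad v(x_j)=\frac1{s_j}\sum_{i\le j}i\,p_i.
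\]
Let $M\ge0$ be the supremum of $v$ over the points charged by $\mu$. We claim that $p_i\le M$ for all $i$. If $b_i$ is charged, then $p_i\le v(b_i)\le M$. Otherwise $p_i=r_i$, and we may assume $r_i>0$. Let $j$ be the least index $\ge i$ for which $x_j$ is charged. Then $r_i=r_j\le r_l\le p_l$ for all $l\le j$, whence $r_i\le v(x_j)\le M$. This proves the claim.

Now $v(x_j)$ is an average of the $p_i$, and $v(b_i)=p_i$ if $b_i$ is not charged. Hence $v\le M$ everywhere, as required.

Finally take $K=\{a,b_1,b_2,\dots\}$. The measure $\sum_{i\le j}i\,\eps_{b_i}-s_j\eps_{x_j}$ corresponds to the vector $\sum_{i\le j}g_i/i$. These vectors converge to $T=\sum_ig_i/i$. Every neighborhood of $K$ contains all but finitely many $x_j$, and so $T\in\cW[K]$. However, $f_1-g_1$ is orthogonal to $\Phi(K)$ and not to $T$. Thus $T\notin\cW(K)$.
\end{proof}

In this example $\gamma_K=\eps_a$ and $G\gamma_K\equiv1$, in accordance with Theorem \ref{thm5.3}.

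\subsection{Epilogue.}
The maximum principle in Theorem \ref{thm5.1} cannot be weakened to the dilated maximum principle. The Riesz kernels of order $3<\alpha<n$ satisfy the latter. For them the uniform double layer on a sphere has finite energy. It is not a limit of measures on the sphere, as one sees by testing with a smooth function which vanishes on the sphere and has normal derivative $1$.

One case of the problem for the weights (\ref{1.3}) is not settled here. It is that of distributions with unbounded support when $1/(\psi_1\psi_2)$ is not tempered. By Remark \ref{remark4.4} this requires $n\le4$, or that $\psi_1$ or $\psi_2$ vanish on a line. Under (\ref{4.3}), Theorem \ref{thm4.6} shows that what remains in that case is a question about behavior at infinity.

\end{document}
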